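\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainagain}{Theorem 1 (restated)}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\PSI}{\textup{\textsc{PSI}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}

\title{A Short Proof of the Inapproximability of\\ Counting Permutation Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern of length $k$ can be found in a permutation of length $n$ in time
$2^{\fO(k^2)}\cdot n$, yet its copies are hard to count even very roughly.
Opler (2026) proved that approximating their number within a factor of
$n^{(1/2-\eps)k}$ in time $f(k)\cdot n^{o(k/\log k)}$ would refute the
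Exponential Time Hypothesis (ETH). His proof establishes the hardness of a
constrained detection problem and then amplifies it by a second reduction.

We prove the same theorem by one direct reduction from Partitioned Subgraph
Isomorphism. The pattern and the text come from the same three-line recipe,
which puts the vertices of a bipartite graph along the diagonal and its edges in
one corner. The gap is created by adding isolated vertices, and soundness is a
pigeonhole argument about a single increasing sequence.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{copy} of a permutation $\pi$ of length $k$ (the \emph{pattern}) in a
permutation $\tau$ of length $n$ (the \emph{text}) is a subsequence of $\tau$
whose entries compare to one another as the entries of $\pi$ do. One may ask
whether a copy exists, how many copies there are, or roughly how many there are.
We recall what is known about each question.

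\paragraph{Pattern matching.}
Bose, Buss and Lubiw~\cite{BBL} proved that deciding whether a copy exists is
$\mathsf{NP}$-complete. Guillemot and Marx~\cite{GM} showed that it is
fixed-parameter tractable in $k$. With a refinement by Fox~\cite{Fox}, their
algorithm takes time $2^{\fO(k^2)}\cdot n$.

\paragraph{Pattern counting.}
Berendsohn, Kozma and Marx~\cite{BKM} count the copies in time $n^{k/4+o(k)}$.
They also proved that time $f(k)\cdot n^{o(k/\log k)}$ would contradict the
Exponential Time Hypothesis (ETH). Their reduction starts from
\textsc{Partitioned Subgraph Isomorphism} (\PSI) and ends with
inclusion--exclusion, a step that needs exact counts.

\paragraph{Approximate counting.}
Ben-Eliezer, Mitrovi\'c and Srivastava~\cite{BMS} gave near-linear time
$(1+\eps)$-approximation algorithms for $k\le5$, and Ben-Eliezer and
Even~\cite{BE} obtained a subquadratic one for $k=6$. The former authors
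conjectured that approximation is asymptotically easier than exact counting in
general. Opler~\cite{Opler} answered by extending the lower bound of~\cite{BKM}
to approximation with an enormous error. His argument has two stages. The first
reduces \PSI{} to the detection of a copy that uses the leftmost entry of the
text. The second inflates that entry to a large block and analyzes how a copy
can intersect the block. We know of no other proof of his theorem by a
reduction.

\paragraph{The status of ETH.}
Two preprints from October 2026 claim that ETH is false~\cite{Claude,OpenAI}.
If they are correct, then every statement of the form ``such an algorithm would
refute ETH'' holds trivially, and the content of Opler's theorem lies in the
reduction behind it. We make no use of these claims. Our reduction is
unconditional and, like Opler's, it also proves \Wone-hardness.

\subsection*{Our contribution}

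We give a simpler proof of the main theorem of~\cite{Opler}, with the same error
factor and the same running time.

\begin{theorem}[{Opler~\cite[Theorem 1]{Opler}}]\label{thm:main}
Let $0<\eps<1/2$ and let $f$ be any function. If the number of copies of a given
pattern of length $k$ in a given text of length $n$ can be approximated within a
factor of $n^{(1/2-\eps)k}$ in time $f(k)\cdot n^{o(k/\log k)}$, then ETH fails.
\end{theorem}

The constant $1/2$ is optimal, because a detection algorithm yields an
$n^{k/2}$-approximation~\cite{Opler}. The only outside result that we need is
Marx's lower bound for \PSI~\cite{Marx}, which is also the starting point
of~\cite{BKM} and~\cite{Opler}.

Several ingredients are borrowed. Drawing an adjacency matrix whose rows and
columns are bracketed by pairs of points comes from the reductions
in~\cite{BKM,Opler}. Bliznets, Cygan, Komosa and Mach~\cite{BCKM} used a layout
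similar to ours, with two separating runs per vertex and one entry per edge, for
a kernelization lower bound. From Opler~\cite{Opler} we take the reversed order
within each color class, and the idea of creating many copies by matching an
increasing sequence into a block of long decreasing layers.

What is new is the arrangement, which removes most of the work.
\begin{itemize}
\item One pair of points on the diagonal selects both the row and the column of
a vertex. In~\cite{Opler} there are two separate families of pairs, and further
points force them to select the same vertices.
\item The layered block sits in the \emph{middle} of that diagonal. When the
graph is bipartite, no increasing sequence through the block can contain a point
that represents an edge. This replaces the two anchor points of~\cite{Opler} and
the argument that aligns them.
\item The layers of the block are just additional color classes. One pigeonhole
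argument therefore handles the block and the vertices together, and there is no
second reduction.
\end{itemize}
The reduction is in \S\,\ref{sec:central}. In \S\,\ref{sec:inapprox} we choose
its two parameters and obtain Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Permutations and point sets.}
A finite set of points in the plane is in \emph{general position} if its
$x$-coordinates are distinct and so are its $y$-coordinates. Such a set
represents the permutation obtained by listing the ranks of the $y$-coordinates
from left to right. An \emph{embedding} of a point set $P$ into a point set $T$
is an injection that preserves the left-to-right order and the bottom-to-top
order. The copies of the permutation represented by $P$ in the one represented
by $T$ are exactly the images of embeddings. A \emph{chain} is a set of points
that is increasing when read from left to right. A number $A$
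\emph{approximates $C$ within a factor of $\rho$} if $C/\rho\le A\le\rho\,C$.

\paragraph{Partitioned subgraph isomorphism.}
An instance of \PSI{} consists of graphs $G$ and $H$ and a partition of $V(H)$
into \emph{classes} $V_i$, one for each $i\in V(G)$. The vertices in $V_i$ have
\emph{color}~$i$. A \emph{solution} is a choice of $\phi(i)\in V_i$ for every
$i$ such that $\phi(i)\phi(j)\in E(H)$ whenever $ij\in E(G)$.

\begin{theorem}[{Marx~\cite[Corollary 6.3]{Marx}}]\label{thm:marx}
If \PSI{} can be solved in time $g(G)\cdot|V(H)|^{o(e/\log e)}$, where
$e=|E(G)|$ and $g$ is an arbitrary function, then ETH fails.
\end{theorem}

Call an instance \emph{bipartite} if $V(G)$ is split into parts $L$ and $R$ so
that every edge of $G$ joins $L$ to $R$, and every edge of $H$ joins a vertex
with color in $L$ to a vertex with color in $R$.

Any instance can be made bipartite without changing the answer. An isolated
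vertex of $G$ can be deleted together with its class (if that class is empty,
the answer is no). Next, delete the edges of $H$ whose two colors are not
adjacent in $G$. Finally, subdivide every edge of both graphs once. The class of
the vertex subdividing $ij$ consists of the vertices subdividing the edges
between $V_i$ and $V_j$. If $G$ had $e$ edges, it now has $2e$ edges and at most
$3e$ vertices, and $H$ has grown only polynomially.

\section{Hardness of detecting central copies}\label{sec:central}

Our text has some of its points marked as \emph{central}, and we call a copy
\emph{central} if it contains at least one of them.

\begin{theorem}\label{thm:reduction}
Let $(G,H)$ be a bipartite instance of \PSI, let $m,M\ge1$ be integers, and put
\[
\ell=2|V(G)|+|E(G)|,\qquad N=2|V(H)|+|E(H)|.
\]
In time polynomial in $\ell+N+mM$, one can construct a pattern of length
$\ell+m$ and a text with $N$ non-central and $mM$ central points such that
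\begin{enumerate}
\item[(a)] if $(G,H)$ has a solution, there are at least $M^m$ central copies;
\item[(b)] if there is a central copy, then $(G,H)$ has a solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Add $m$ isolated vertices to $G$, and give each of them a class of $M$ new
isolated vertices of $H$. We call all the added vertices \emph{free}. The
solutions of the padded instance are the original solutions, each extended in
$M^m$ ways. From now on, $G$ and $H$ denote the padded graphs.

Number the vertices of $G$ by $1,\dots,r$, with $L$ first, the free vertices
next, and $R$ last. Number the vertices of $H$ by $1,\dots,h$ so that
$V_1,\dots,V_r$ are consecutive intervals, in this order. For a vertex $v$ in
the class $\{a,\dots,b\}$, let $\bar v=a+b-v$ be its mirror image in that class.
Put $\delta=1/(2r+2h)$, so that $\delta r<\half$ and $\delta h<\half$.

\paragraph{Constructing the text and the pattern.}
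The text $T$ consists of the points
\[
\begin{array}{ll}
(v,\ \bar v) & \text{for every vertex $v$ of $H$,}\\[3pt]
(v+\half,\ \bar v+\half) & \text{for every vertex $v$ of $H$ that is not free,}\\[3pt]
(u+\delta v,\ \bar v+\delta u) & \text{for every edge $uv$ of $H$, where $u<v$.}
\end{array}
\]
The first two kinds are \emph{vertex points} and the third are \emph{edge
points}. The points of free vertices are the central ones. The pattern $P$ is
built from $G$ by the same recipe, with $\bar v=v$. See
Figure~\ref{fig:reduction}.

Both sets have the stated sizes. They are in general position, since the integer
and fractional parts of either coordinate identify the point. By the choice of
the numbering and by bipartiteness, both are laid out in a $3\times3$ grid as
follows, where the blank cells are empty.
\begin{equation}\label{eq:grid}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}
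\hline
\text{edge points} & & \text{vertex points of $R$}\\ \hline
 & \text{central points} & \\ \hline
\text{vertex points of $L$} & & \\ \hline
\end{array}
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=5.5mm,y=5.5mm]
\begin{scope}[shift={(-8,3.5)}]
  \draw (0.5,0.5) rectangle (6,6);
  \foreach \s in {2.75,4.5}
    {\draw[dashed,gray] (\s,0.5)--(\s,6) (0.5,\s)--(6,\s);}
  \foreach \x/\y in {1/1,2/2,5/5}
    {\fill[black!15] (\x,\y) rectangle +(0.5,0.5);}
  \foreach \x/\y in {1/1,1.5/1.5,2/2,2.5/2.5,3/3,4/4,5/5,5.5/5.5,1.25/5.17,2.25/5.33}
    {\fill (\x,\y) circle (1.7pt);}
  \node at (3.25,-0.2) {$P$};
\end{scope}
  \draw (0.5,0.5) rectangle (13,13);
  \foreach \s in {4.75,10.5}
    {\draw[dashed,gray] (\s,0.5)--(\s,13) (0.5,\s)--(13,\s);}
  \foreach \x/\y in {1/2,2/1,3/4,4/3,11/12,12/11}
    {\fill[black!15] (\x,\y) rectangle +(0.5,0.5);}
  \foreach \x/\y in {2/1,2.5/1.5,3/4,3.5/4.5,6/6,8/10,12/11,12.5/11.5,2.25/11.17,3.25/11.33}
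    {\fill (\x,\y) circle (1.7pt);}
  \foreach \x/\y in {1/2,1.5/2.5,4/3,4.5/3.5,5/7,7/5,9/9,10/8,11/12,11.5/12.5,1.25/12.25}
    {\draw[fill=white] (\x,\y) circle (1.7pt);}
  \node at (6.75,-0.2) {$T$};
\end{tikzpicture}
\caption{The reduction with $m=2$ and $M=3$. Here $G$ has the edges $\{1,5\}$
and $\{2,5\}$, the vertices $3$ and $4$ of $G$ are free, and $H$ has the edges
$\{1,11\}$, $\{2,12\}$ and $\{3,12\}$. A shaded square joins the two points of a
vertex. The filled points of $T$ form the copy given by the solution
$(2,3,6,8,12)$. The offsets of edge points are not to scale.}
\label{fig:reduction}
\end{figure}

\paragraph{Correctness, part (a).}
Given a solution $\phi$, send the points of each vertex $i$ to the corresponding
points of $\phi(i)$, and the point of each edge $ij$ to the point of
$\phi(i)\phi(j)$. On $x$-coordinates this map acts by
\[
i\mapsto\phi(i),\qquad
i+\delta j\mapsto\phi(i)+\delta\phi(j),\qquad
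i+\half\mapsto\phi(i)+\half .
\]
It preserves their order because $\phi$ is increasing. The same holds for
$y$-coordinates, because $i\mapsto\overline{\phi(i)}\in V_i$ is increasing too.
So each solution gives a central copy, and different solutions give different
copies. The padded instance has at least $M^m$ solutions.

\paragraph{Correctness, part (b).}
Let $\psi$ be an embedding of $P$ into $T$ such that $\psi(p)$ is central for
some $p\in P$. We may assume that $p$ is a vertex point. Indeed, if $p$ is an
edge point, take any central point $q$ of $P$. It lies below and to the right of
$p$, so $\psi(q)$ lies below and to the right of $\psi(p)$. By~\eqref{eq:grid},
$\psi(q)$ is central, and we replace $p$ by $q$.

The vertex points of $P$ form a chain $C$. Hence $\psi(C)$ is a chain through a
central point. Every edge point of $T$ lies above and to the left of that
central point, so $\psi(C)$ consists of vertex points only.

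If $u<v$ are in the same class, then the points of $u$ lie above and to the left
of the points of $v$. Thus the chain $\psi(C)$ visits at most one vertex in each
class $V_i$, and so it takes from $V_i$ at most as many points as the vertex $i$
has in $C$ (one if $i$ is free, two otherwise). Since $|\psi(C)|=|C|$, equality
holds for every $i$. Therefore $\psi(C)$ consists of all the points of some
vertices $\phi(1)\in V_1,\dots,\phi(r)\in V_r$. As $\psi$ preserves the
left-to-right order, it sends the points of $i$ to the points of $\phi(i)$.

Now let $ij$ be an edge of $G$ with $i<j$, and write $u=\phi(i)$ and
$v=\phi(j)$. The point of $ij$ lies horizontally between the two points of $i$
and vertically between the two points of $j$. Its image thus has
$u<x<u+\half$ and $\bar v<y<\bar v+\half$. The only point of $T$ that can
satisfy these inequalities is the point of an edge $uv$. Hence $uv\in E(H)$, and
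$\phi$ is a solution.
\end{proof}

\section{Inapproximability of counting}\label{sec:inapprox}

Without a solution, all copies are confined to the $N$ non-central points. It
remains to choose $m$ and $M$ so that the central copies vastly outnumber these.

\begin{mainagain}
Let $0<\eps<1/2$ and let $f$ be any function. If the number of copies of a given
pattern of length $k$ in a given text of length $n$ can be approximated within a
factor of $n^{(1/2-\eps)k}$ in time $f(k)\cdot n^{o(k/\log k)}$, then ETH fails.
\end{mainagain}

\begin{proof}
Take an instance of \PSI{} in which $G$ has $e\ge1$ edges, and make it bipartite
as in \S\,\ref{sec:prelim}. Let $\ell$ and $N$ be as in
Theorem~\ref{thm:reduction}. Then $e\le\ell\le8e$, and $N$ is polynomial in the
original $|V(H)|$. Put
\[
c=\lceil2/\eps\rceil,\qquad k=c\ell,\qquad m=(c-1)\ell,\qquad M=N^c .
\]
If $N<k$, we solve the instance by brute force, in time bounded by a function of
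$e$. Otherwise we apply Theorem~\ref{thm:reduction}. The pattern has length
$\ell+m=k$, and the text has length $n=N+mM\le kM\le N^{c+1}$. The number of
copies is
\[
\text{at least } M^m=N^{(c-1)k}\text{ if there is a solution,}\qquad
\text{at most } N^k\text{ if there is none.}
\]
Since $(c+1)\eps>2$, the permitted error factor satisfies
\[
n^{(1/2-\eps)k}\le N^{(c+1)(1/2-\eps)k}<N^{(c/2-1)k}.
\]
So the output of the approximation algorithm is greater than $N^{ck/2}$ if there
is a solution, and less than $N^{ck/2}$ if there is none. One call thus decides
the instance.

As $c$ is a constant, we have $k=\Theta(e)$ and $n\le|V(H)|^{\fO(1)}$, and $k$
depends only on $G$. The total running time is therefore
$g(G)\cdot|V(H)|^{o(e/\log e)}$ for some function $g$, and ETH fails by
Theorem~\ref{thm:marx}.
\end{proof}

We close with two remarks. First, for fixed $\eps$ this is a parameterized
reduction from \PSI, which contains the \Wone-hard problem
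\textsc{Multicolored Clique}~\cite{Book}. Hence, whatever the fate of ETH, no
fixed-parameter algorithm achieves the factor $n^{(1/2-\eps)k}$ unless
$\FPT=\Wone$. Second, the same instances also give the gap version of the
theorem~\cite[Theorem 4]{Opler}. From $N^c\le n\le N^{c+1}$ and $c\ge2/\eps$ we
get $N^k\le n^{\eps k}$ and $N^{(c-1)k}\ge n^{(1-\eps)k}$, so it is already hard
to tell at most $n^{\eps k}$ copies from at least $n^{(1-\eps)k}$.

\end{document}
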